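\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\TT}{\mathbb T}
\newcommand{\pp}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\emb}{H^1_{\rm emb}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Deformations of Calabi-Yau complete intersections]
{Non-polynomial deformations of Calabi-Yau complete intersections
in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
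\keywords{Deformations, Calabi-Yau, toric varieties, complete intersections,
Poisson structures.}
\subjclass{Primary: 14M25}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction.}

Every first-order deformation of a Calabi-Yau manifold $X$ is tangent to a
family \cite{ti,to}, but this general theorem gives neither equations for the
family nor any control over its base. For a semiample anticanonical
hypersurface in a toric variety, Mavlyutov \cite{m1} obtained both. He realized
a basis of $H^1(X,\T_X)$ by families over the affine line, the non-polynomial
ones coming from a regluing of the ambient variety. In this paper we extend his
theorem to Calabi-Yau complete intersections of any number of nef Cartier
divisors in a projective simplicial toric variety, which is the setting of
Batyrev and Borisov \cite{bb}. The divisors need not be big. We construct
deformations for a basis of $H^1(X,\T_X)$ and prove that they are projective
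families over $\Aff^1$, outside one exceptional situation in which our family is
only formal (Theorem~\ref{t:main}). For a threefold, the exception can arise
only if a toric divisor of $X$ has a component which maps onto an elliptic
curve.

Mavlyutov later combined the deformations of a hypersurface attached to one edge
of the reflexive polytope into a single family \cite{m2}, remarking without
proof that complete intersections can be treated as well. Deformations of the
ambient toric variety were developed further in \cite{m3,iv,ir}, and \cite{bi}
gives conditions under which all deformations of $X$ stay in a toric Fano
variety. In codimension greater than one, however, two new phenomena appear.
First, the normal bundle may have sections which are not polynomials. This goes
back to Green and H\"ubsch \cite{gh}. The corresponding finite deformations have
been described, in the manner of \cite{aaggl}, when they come from a single
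$\PP^1$ factor of a product of projective spaces (see \cite{agsz}). Second, $X$
may leave a toric variety which is itself rigid (Example~\ref{e:conic}). So no
method which deforms only the toric variety can be sufficient.

The second phenomenon is caused by toric divisors of $X$ which carry holomorphic
forms of degree $\dim X-2$, as is familiar for ruled surfaces in threefolds
\cite{w,kmp}. Transversally to such a form, a part of the equations of $X$
defines a surface. We treat the coefficients of these equations as variables.
The resulting universal surface is a vector bundle over a toric variety and has
a Poisson bracket, and we reglue it by Hamiltonian flows. This step is a version
of the twistor deformations of Kaledin \cite{k} and of the Poisson deformations
of Goto and Hitchin \cite{h}. A grading then makes the formal deformation
polynomial, by an argument in the style of Pinkham \cite{p} and Namikawa
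\cite{n}. Independent regluings can be made at the same time, and this gives a
criterion for the moduli space of $X$ to be unirational (Theorem~\ref{t:sim}).
We do not prove unirationality in general.

The paper is organized as follows. Section~\ref{s:i} gives generators of
$H^1(X,\T_X)$ indexed by lattice points. Section~\ref{s:d} constructs the
families and ends with an example. Section~\ref{s:m} computes their
Kodaira-Spencer classes and states the two theorems.

\section{Infinitesimal deformations of Calabi-Yau complete
intersections.}\label{s:i}

After fixing notation, we split $H^1(X,\T_X)$ into the deformations performed
inside the toric variety and a complement coming from the toric divisors, and we
find generators of each part.

Let $N$ be a lattice of rank $d$ with dual $M$, and let $\Sigma$ be a projective
simplicial fan with primitive generators $e_1,\dots,e_n$. As in \cite{c}, its
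toric variety is a quotient $\pp=U(\Sigma)/G$ with $U(\Sigma)\subset\Aff^n$. It
has homogeneous coordinate ring $S=\CC[x_1,\dots,x_n]$ and toric divisors
$D_1,\dots,D_n$. Let $L_1,\dots,L_r$ be invariant nef Cartier divisors with
$\sum L_j=\sum D_i$, and let $\Delta_1,\dots,\Delta_r$ be their polytopes. Take
$f_j\in S$ of degree $L_j$. The same letter denotes the corresponding Laurent
polynomial supported in $\Delta_j$. We assume that the system is
{\it nondegenerate}: the hypersurfaces $f_j=0$ and $x_i=0$ in $U(\Sigma)$ are
smooth and meet transversally. This holds for general coefficients, and it
depends only on the restrictions of the $f_j$ to the faces of their polytopes.

The letters $I$ and $J$ always denote complementary subsets of $\{1,\dots,r\}$.
Put
$$L_I=\sum_{j\in I}L_j,\qquad \Delta_I=\sum_{j\in I}\Delta_j,\qquad
Z_J=\{f_j=0,\ j\in J\}\subset\pp,$$
so that $K_{Z_J}=-L_I$. Our Calabi-Yau variety is $X=\{f_1=\dots=f_r=0\}$, and
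$X_i=X\cap D_i$. Throughout the paper we assume that $X$ is connected and
$$\dim X=q+2\ge3,\qquad H^1(X,\OO_X)=H^2(X,\OO_X)=0.$$

All these varieties are regarded as orbifolds: forms, vector fields and local
equations of divisors are taken on uniformizing charts. Hodge theory applies,
and the holomorphic forms are those of a resolution (see \cite{s}). By Serre
duality and Hodge symmetry, $X$ has no nonzero holomorphic forms of degree $q$
or $q+1$. The volume form $\Omega_X$ identifies $\T_X$ with $\Omega_X^{q+1}$.

For a lattice polytope $\Theta$, let $\nu_\Theta$ be the wedge product of the
forms $\dd\log\chi^m$ over a basis of the lattice parallel to $\Theta$. The next
lemma uses the method of Danilov and Khovanskii \cite{dk}.

\begin{lem}\label{l:forms}
Let $g_1,\dots,g_k$ be a nondegenerate system of Laurent polynomials with
polytopes $\Theta_1,\dots,\Theta_k$, and let $Y$ be a smooth projective model of
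its zero set in the torus. For $p\ge1$, the space $H^0(Y,\Omega^p_Y)$ is spanned
by the restrictions to $Y$ of the iterated residues
$$\Res\frac{\chi^u\,\nu_{\Theta_K}}{\prod_{j\in K}g_j},$$
where $K\subset\{1,\dots,k\}$, the polytope $\Theta_K=\sum_{j\in K}\Theta_j$ has
dimension $p+|K|$, and $u$ is a lattice point in its relative interior.
\end{lem}

\begin{proof}
The listed forms are holomorphic, being pullbacks of adjunction forms from a
smooth toric variety attached to $\Theta_K$. We use induction on $k$, the case
$k=0$ being clear. A torus factor does not affect holomorphic forms, so we may
assume that $\sum\Theta_j$ has full dimension. Choose a smooth projective toric
variety on which the $g_j$ define transversal nef divisors $W_j$. Then
$W=\sum W_j$ is big and nef, and we may take $Y=\bigcap W_j$. The resolution
$$0\to\OO(-W)\to\OO\to\bigoplus_j\OO_{W_j}\to\dots\to\OO_Y\to0$$
gives a spectral sequence converging to $H^*(\OO(-W))$. It is the
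${\rm Gr}^0_F$ part of the weight spectral sequence for the compactly supported
cohomology of the complement of $W$, so it degenerates at $E_2$ by \cite{de}.
Hence the kernel of the edge map
$$\partial:H^p(Y,\OO_Y)\to H^{p+k}(\OO(-W))$$
is the sum of the restrictions from the varieties $\bigcap_{i\ne j}W_i$. By
conjugation, a $p$-form $\omega$ with $\partial\bar\omega=0$ is a sum of
restrictions of forms on these varieties, to which induction applies.

If $p<\dim Y$, the target of $\partial$ is zero by the Kawamata-Viehweg theorem.
If $p=\dim Y$, then $\partial$ is Serre dual to the residue map
$H^0(K+W)\to H^0(K_Y)$. Its image is spanned by the listed forms which involve
all the $g_j$, and a form $\omega$ orthogonal to this image satisfies
$\partial\bar\omega=0$.
\end{proof}

\begin{defn}\label{d:classes}
(i) Suppose that $\dim\Delta_I=d-|J|$. Let $j\in I$, and let $u$ be a lattice
point in the relative interior of $\Delta_I+\Delta_j$. As a section of
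$L_I+L_j$, the character $\chi^u$ vanishes on every $D_i$ along which
$\nu_{\Delta_I}$ has a pole. So $\chi^u\nu_{\Delta_I}$ is a regular section of
$\Omega_\pp^{d-|J|}(L_I+L_j)$. Since $K_{Z_J}=-L_I$, it restricts to a section
$$\zeta\in H^0(Z_J,\OO(L_j)).$$
Up to sign, $\zeta=\chi^u\det(t_a\,\partial f_k/\partial t_a)$, where $k\in J$
and $t_1,\dots,t_{|J|}$ are coordinates along the subtorus orthogonal to
$\Delta_I$.

(ii) Let $\Theta$ be a face of $\Delta_I$ of dimension $q+|I|$, and let $C$ be
its normal cone. This cone has dimension $|J|+2$ and is a union of cones of
$\Sigma$. It contains lines when $L_I$ is not big. Write $x_C$ for the set of
variables $x_i$ with $e_i\in C$, and call the others {\it outer} variables. A
lattice point $u$ in the relative interior of $\Theta$ gives a monomial
$B\prod_{e_i\notin C}x_i$ of degree $L_I$, where $B$ is a monomial in the outer
variables and
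\begin{equation}\label{e:deg}
\deg B=\sum_{e_i\in C}D_i-L_J.
\end{equation}
For $e_l$ in the relative interior of $C$, set
$$\omega_{l,B}=\Res\frac{\chi^u\,\nu_\Theta}{\prod_{j\in I}f_j|_{D_l}}
\ \in H^0(X_l,\Omega^q_{X_l}).$$
Let $\gamma_{l,B}\in H^1(X,\Omega_X^{q+1})=H^1(X,\T_X)$ be its image under the
Gysin map, that is, under the connecting homomorphism of
$$0\to\Omega_X^{q+1}\to\Omega_X^{q+1}(\log X_l)\to\Omega^q_{X_l}\to0.$$
We call the pair $(J,C)$ {\it essential} if some $\gamma_{l,B}$ is nonzero.
\end{defn}

Let $\delta:\bigoplus_jH^0(X,\OO(L_j))\to H^1(X,\T_X)$ be the Kodaira-Spencer
map for deformations inside $\pp$, and let $\emb$ be its image.

\begin{pr}\label{p:span}
The space $\emb$ is the kernel of the natural map
$$\rho:H^1(X,\T_X)\to\bigoplus_iH^1(X_i,{\mathcal N}_{X_i/X}).$$
It is spanned by the images under $\delta$ of polynomials and of the sections
$\zeta$. The classes $\gamma_{l,B}$ span a complement to $\emb$.
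\end{pr}

\begin{proof}
Let $\T_X(-\log)$ be the sheaf of vector fields tangent to all the $X_i$. The
logarithmic tangent sheaf of $\pp$ is trivial, so we have exact sequences
\begin{gather*}
0\to\T_X(-\log)\to\T_X\to\bigoplus_i{\mathcal N}_{X_i/X}\to0,\\
0\to\T_X(-\log)\to\OO_X^{\,d}\to\bigoplus_j\OO_X(L_j)\to0.
\end{gather*}
Since $H^1(X,\OO_X)=0$, they give $\ker\rho=\emb$.

Under $\T_X\cong\Omega_X^{q+1}$, the map $\rho$ is the restriction of
$H^{q+1,1}(X)$ to the $X_i$. By the projection formula and Serre duality on
$X_i$, its kernel is the orthogonal of the Gysin images of the spaces
$H^0(X_i,\Omega^q)$ for the form $\int_X\alpha\wedge\bar\alpha'$. All of
$H^{q+1,1}(X)$ is primitive, because $H^{q+2,2}(X)=H^2(X,\OO_X)=0$. So the form
is definite by the Hodge-Riemann relations, and the Gysin images span a
complement to $\ker\rho$. Now $X_l$ is a nondegenerate complete intersection in
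$D_l$, whose polytopes are the faces of the $\Delta_j$ on which $e_l$ is
minimal. By Lemma~\ref{l:forms}, its $q$-forms are spanned by the
$\omega_{l,B}$.

It remains to generate $H^0(X,\OO(L_j))$. Let $g$ be a general polynomial of
degree $L_j$ and let $X'=X\cap\{g=0\}$. The map $s\mapsto\Res(s\,\Omega_X/g)$
from $H^0(X,\OO(L_j))$ to $H^0(X',\Omega^{q+1})$ has kernel $\CC g$. Apply
Lemma~\ref{l:forms} to $X'$ with $p=q+1$. The forms which do not involve $g$
come from $X$, so they vanish. The others are residues of
$\chi^u\nu/(g\prod_{i\in I}f_i)$, where $\nu=\nu_{\Delta_I+\Delta_j}$ and
$\dim(\Delta_I+\Delta_j)=d-|J|$. If $j\in I$, this residue is the image of a
section $\zeta$, up to sign. If $j\in J$, then $Z_J$ projects into the
hypersurface $f_j=0$ of the quotient torus on which $\nu$ is a top form. In that
case $\nu$ vanishes on $Z_J$, and the residue is zero on $X'$.
\end{proof}

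\begin{rem}\label{r:ess}
(a) The cone of an essential pair is not a linear subspace. Otherwise
$\Theta=\Delta_I$, and $\omega_{l,B}$ would be the restriction of a holomorphic
$q$-form on $X$.

(b) If $D_l$ is nef, then $\gamma=\gamma_{l,B}$ vanishes. Indeed, with the
topological normalization of the Gysin map,
$\int_X\gamma\wedge\bar\gamma=\int_{X_l}c_1(D_l)\wedge\omega_{l,B}\wedge
\bar\omega_{l,B}$. After multiplication by $(\sqrt{-1})^{q^2}$ the right side is
nonnegative, while the left side is negative for $\gamma\ne0$ by the
Hodge-Riemann relations.

(c) If $r=1$, then $J=\emptyset$ and $C$ is the cone over an edge of the
reflexive polytope. The monomials $B$ are then those which index the
non-polynomial deformations in \cite{m1}.
\end{rem}

\section{Deformations of universal surfaces and of complete
intersections.}\label{s:d}

The sections $\zeta$ give families at once, because they are defined on all of
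$Z_J$. The subscheme
\begin{equation}\label{e:pencil}
f_j+\lambda\zeta=0,\qquad f_i=0\quad(i\in I,\ i\ne j)
\end{equation}
of $Z_J\times\Aff^1$ is flat near $\lambda=0$, and its Kodaira-Spencer class is
$\delta(\zeta)$. The rest of this section concerns the classes $\gamma_{l,B}$.
We attach a Poisson variety to an essential pair $(J,C)$, reglue it, and cut a
deformation of $X$ out of the result.

Let $N_C$ be the intersection of $N$ with the span of $C$, and let $M_C$ be its
dual. The cones of $\Sigma$ contained in $C$ form a fan $\Sigma_C$ in $N_C$. Its
toric variety is $\pp_C=U(\Sigma_C)/G_C$, with homogeneous coordinates $x_C$,
where $G_C\subset G$ is the subgroup acting trivially on the outer variables. It
is projective over $\Spec\CC[C^\vee\cap M_C]$. The monomials $B$ are
$G_C$-invariant. So are the $f_j$ with $j\in I$, since some monomials of their
degree contain only outer variables.

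For $j\in J$, set the outer variables equal to $1$ in all monomials of degree
$L_j$. Let $\G_j$ be the set of resulting monomials which are minimal under
divisibility, and let $\G$ be the disjoint union of the $\G_j$. We can write
$$f_j=\sum_{g\in\G_j}a_g(x)\,g,$$
where $a_g\in S$ is $G_C$-invariant of degree $L_j-\deg g$. Replacing $a_g$ by a
new variable $c_g$, we obtain the {\it universal surface}
$$V=\Bigl\{F_j:=\sum_{g\in\G_j}c_g\,g=0,\ j\in J\Bigr\}
\subset\pp_C\times\Aff^\G.$$
The monomials in $\G_j$ generate the line bundle $L_j$ on $\pp_C$, so $V$ is a
vector bundle over $\pp_C$. Its dimension is $|\G|+2$. We keep the notation
$D_i$ for the divisor $x_i=0$ in $V$.

Let $\TT$ be the torus which scales the variables $x_C$ and the equations $F_j$
independently. Thus, if brackets denote weights, $[c_g]=[F_j]-[g]$. Put
$$\beta=\sum_{e_i\in C}[x_i]-\sum_{j\in J}[F_j].$$
The group $G$ acts on $V$ through $\TT$, and $\beta$ restricts to the degree
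(\ref{e:deg}). In particular $\beta$ is trivial on $G_C$, so the form
$\Res(\dd x_C\wedge\dd c/\prod F_j)$ descends to a volume form $\Omega_V$ on
$V$. Here $\dd c$ is the wedge product of all the $\dd c_g$, and similarly for
$\dd x_C$. The formula
\begin{equation}\label{e:br}
\{z,z'\}\,\Omega_V=\dd z\wedge\dd z'\wedge\dd c
\end{equation}
defines a bracket of weight $-\beta$ for which the $c_g$ are central. It
satisfies the Jacobi identity, since wherever $\dd c\ne0$ it is the symplectic
bracket on the surfaces $c={\rm const}$.

\begin{defn}\label{d:pos}
An essential pair $(J,C)$ is {\it positive} if the variables $x_C$ can be given
integer weights $w(x_i)\ge0$ such that
$$\sum_{e_i\in C}w(x_i)>\sum_{j\in J}\max_{g\in\G_j}w(g).$$
Otherwise it is {\it exceptional}.
\end{defn}

Since $\Sigma$ is complete, there is a relation $\sum v_ie_i=0$ with positive
integers $v_i$. We fix one, and write $v$ for the weight with respect to the
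corresponding one-parameter subgroup of $G$.

\begin{lem}\label{l:exc}
If $(J,C)$ is exceptional, then $J\ne\emptyset$ and its only monomial is $B=1$.
Moreover, a component of some $X_l$ maps onto a normal projective variety of
dimension $q$ with trivial canonical sheaf.
\end{lem}

\begin{proof}
A pair with $J=\emptyset$ is clearly positive. If some $B\ne1$, take $w=v$. Then
$v(g)\le v(L_j)$ for $g\in\G_j$, and the required inequality follows from
(\ref{e:deg}) and $v(B)>0$. Finally, $B=1$ means that $u$ has lattice distance
one from every facet of $\Theta$, so $\Theta-u$ is reflexive. The equations
$f_j|_{D_l}=0$, $j\in I$, then define a nondegenerate complete intersection $Y$
of dimension $q$ with trivial canonical sheaf in the toric variety of $\Theta$.
The form $\omega_{l,1}$ is pulled back from $Y$. If it is nonzero, a component
of $X_l$ maps onto a component of $Y$.
\end{proof}

Let $R_0=H^0(V,\OO_V)$. This domain is finite over $\CC[C^\vee\cap M_C][c]$, and
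$V$ is projective over $\Spec R_0$.

\begin{lem}\label{l:van}
The generic fiber of $V\to\Spec R_0$ has dimension at most one, and it does not
meet the divisors $D_l$ with $e_l$ in the relative interior of $C$. Moreover,
$H^2(V,\OO_V)=0$ and $H^1(V,\OO_V)$ is a torsion-free $R_0$-module.
\end{lem}

\begin{proof}
Choose $l$ and $B$ with $\omega_{l,B}\ne0$. This $q$-form is pulled back from
the torus of $\Theta$, and $\dim X_l=q+1$. Hence the projection to that torus of
the part of $X_l$ in the open orbit of $D_l$ has a fiber with a one-dimensional
component. Such a fiber is obtained by fixing the outer variables in the
equations $f_j|_{D_l}=0$, $j\in J$. Every nonconstant $G_C$-invariant monomial
in $x_C$ is divisible by $x_l$, so $a_g|_{D_l}$ depends on the outer variables
only. Our fiber is therefore an open subset of a fiber of $D_l\to\Aff^\G$, where
now $D_l\subset V$. As $D_l$ is irreducible of dimension $|\G|+1$, it dominates
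$\Aff^\G$.

By Remark~\ref{r:ess}(a), there is a nonzero $m\in C^\vee\cap M_C$. The function
$\chi^m\in R_0$ vanishes on all the divisors in the statement, so they miss the
generic fiber. This function is transcendental over $\CC(c)$: otherwise the
constant term of its minimal equation over $\CC[c]$ would be a nonzero
polynomial vanishing on $D_l$. Thus $\dim R_0\ge\dim V-1$.

Koll\'ar's theorem \cite[Theorem~2.1]{ko} says that the higher direct images of
the canonical sheaf under a surjective projective morphism from a variety with
rational singularities are torsion-free. Since $K_V=0$, the remaining claims
follow.
\end{proof}

We now reglue $V$. For a cone $\tau\in\Sigma_C$, let $V_\tau$ be the preimage of
the corresponding affine chart of $\pp_C$. The bracket extends to the space
spanned by $\OO(V_\tau)$ and the symbols $\log\chi^m$ with $m\in\tau^\perp$, and
it takes values in $\OO(V_\tau)$. Introduce a parameter $b_l$ of weight $\beta$
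for each $e_l$ in the relative interior of $C$. For a maximal cone $\sigma$ of
$\Sigma_C$, define $m_{\sigma,l}\in M_C\otimes\QQ$ by
$\langle m_{\sigma,l},e_i\rangle=\delta_{il}$ for $e_i\in\sigma$.

Fix an ample Cartier divisor $A$ on $\pp$. It induces a line bundle on $V$ which
is ample over $\Spec R_0$. Passing to a multiple, we assume that $H^1(V,kA)=0$
for $k\ge1$. Put $R_k=H^0(V,kA)$ and $R=\bigoplus_{k\ge0}R_k$.

\begin{pr}\label{p:formal}
There are series $h_{\sigma\sigma'}\in\OO(V_\sigma\cap V_{\sigma'})[[b]]$, of
weight $\beta$ and of order at least two in $b$, such that the automorphisms
\begin{equation}\label{e:glue}
\varphi_{\sigma\sigma'}=\exp\{H_{\sigma\sigma'},\cdot\,\},\qquad
H_{\sigma\sigma'}=\sum_lb_l\log\chi^{m_{\sigma,l}-m_{\sigma',l}}
+h_{\sigma\sigma'},
\end{equation}
glue the trivial deformations of the charts $V_\sigma$ to a $\TT$-equivariant
formal deformation $\mathfrak V$ of $V$ over $\CC[[b]]$. The line bundle $A$
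extends equivariantly to $\mathfrak V$, and every element of $R$ extends to a
section on $\mathfrak V$.
\end{pr}

\begin{proof}
We solve $e^{H_{\sigma\sigma'}}e^{H_{\sigma'\sigma''}}=e^{H_{\sigma\sigma''}}$
in the Campbell-Hausdorff group, order by order in $b$. The equation holds to
first order. Since brackets are regular functions, the error at each later order
is a homogeneous \v Cech 2-cocycle with values in $\OO_V$. By Lemma~\ref{l:van}
it is the coboundary of a homogeneous cochain, which we use to correct $h$. The
obstructions to extending $A$ also lie in $H^2(V,\OO_V)=0$, and we again choose
homogeneous corrections. The obstructions to extending a section of $kA$ lie in
$H^1(V,kA)$. This group vanishes unless $k=0$ and the generic fiber of
$V\to\Spec R_0$ is a curve. It remains to treat that case.

We show by induction on $p$ that every function $z$ on $\mathfrak V$ modulo
$(b)^p$ extends modulo $(b)^{p+1}$. The obstruction is a form of degree $p$ in
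the $b_l$ with coefficients in $H^1(V,\OO_V)$. So we may restrict to a line
$b_l=\mu_lt$. Let $V'$ be the resulting deformation over $\CC[t]/(t^p)$. Local
extensions $z_\sigma$ of $z$ satisfy
$$\varphi_{\sigma\sigma'}z_{\sigma'}-z_\sigma\equiv t^po_{\sigma\sigma'}
\pmod{t^{p+1}},$$
and the class of $o$ is the obstruction. We have
$(\partial_t\varphi_{\sigma\sigma'})\varphi_{\sigma\sigma'}^{-1}
=\{\Phi_{\sigma\sigma'},\cdot\,\}$, where $\Phi_{\sigma\sigma'}$ is the
logarithmic derivative of $e^{H_{\sigma\sigma'}}$. It has the form
$$\Phi_{\sigma\sigma'}=\sum_l\mu_l\log\chi^{m_{\sigma,l}-m_{\sigma',l}}
+(\text{a regular function}).$$
The derivative of the gluing equation shows that $\dd\Phi$ is a \v Cech cocycle
of relative 1-forms on $V'$. The derivative of the congruence for $z$ gives
\begin{equation}\label{e:obs}
[\,p\,t^{p-1}o\,]=[\{\Phi,z\}]\quad\text{in }H^1(V',\OO_{V'}).
\end{equation}

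By induction, $H^0(V',\OO_{V'})$ is flat over $\CC[t]/(t^p)$ with reduction
$R_0$. Let $\Lambda$ be its localization at the minimal prime, and let
$\Gamma=V'\otimes\Lambda$. This is a smooth proper geometrically connected curve
over the Artin ring $\Lambda$. Let $z_0\in\Lambda$ lift a function
transcendental over $\CC(c)$. Then $\Lambda$ is \'etale over
$\CC(c,z_0)[t]/(t^p)$, so a derivation which kills $c$, $t$ and $z_0$ kills
$\Lambda$. This applies first to $\{\cdot\,,z_0\}$ and then to $\{\cdot\,,z\}$.
Hence $\{\cdot\,,z\}$ is a vector field on $\Gamma$ over $\Lambda$, and
$\{\Phi,z\}$ is its contraction with $\dd_{\Gamma/\Lambda}\Phi$.

The sum of residues is an isomorphism
$H^1(\Gamma,\Omega^1_{\Gamma/\Lambda})\to\Lambda$. To evaluate it on $\dd\Phi$,
fix $\sigma_0$ and choose a chart $V_{\sigma(y)}$ containing each closed point
$y\in\Gamma$. An exact form has no residue, and the residue of $\dd\log$ of a
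function is the order of its reduction. The sum is therefore
$$\sum_l\mu_l\sum_y\deg(y)\,{\rm ord}_y\,\chi^{m_{\sigma_0,l}-m_{\sigma(y),l}}
=-\sum_l\mu_l\deg(D_l|_\Gamma),$$
which is zero by Lemma~\ref{l:van}. Now (\ref{e:obs}) gives $t^{p-1}o=0$ in the
free $\Lambda$-module $H^1(\Gamma,\OO_\Gamma)$. So $o$ vanishes on the generic
fiber, and it vanishes in $H^1(V,\OO_V)$ because this module is torsion-free.
\end{proof}

For a positive pair, the ring of sections of $\mathfrak V$ depends polynomially
on $b$.

\begin{pr}\label{p:alg}
Let $(J,C)$ be positive, and let $\tilde R_k$ be the span of the
$\TT$-homogeneous sections of $kA$ on $\mathfrak V$. Then
$\tilde R=\bigoplus_k\tilde R_k$ is a finitely generated algebra, it is free
over $\CC[b]$, and $\tilde R/(b)=R$. The completion of $\Proj\tilde R$ along
$b=0$ is $\mathfrak V$.
\end{pr}

\begin{proof}
Extend $w$ to a one-parameter subgroup of $\TT$ by
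$w(F_j)=\max_{g\in\G_j}w(g)$. Then $w(c_g)\ge0$ and $w(b_l)>0$. Each $R_k$ is a
finite module over $\CC[C^\vee\cap M_C][c]$, so its $w$-weights are bounded
below.

Choose a homogeneous basis of $R_k$. Its elements have homogeneous extensions to
$\mathfrak V$, obtained by taking weight components at each order. Every section
is uniquely a $b$-adically convergent combination of these extensions. In a
homogeneous section the degree in $b$ is bounded, because $w(b_l)>0$ and the
weights in $R_k$ are bounded below. So the combination is finite, and the
extensions form a $\CC[b]$-basis of $\tilde R_k$. By induction on the weight in
each $\tilde R_k$, the $b_l$ and homogeneous extensions of generators of $R$
generate $\tilde R$. Finally, $\tilde R/(b)^p$ is the ring of sections of the
relatively ample bundle $A$ on $\mathfrak V$ modulo $(b)^p$, which proves the
last claim.
\end{proof}

We now return to $X$. Call essential pairs $(J_1,C_1),\dots,(J_s,C_s)$
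{\it disjoint} if the sets $J_a$ are pairwise disjoint and no $e_i$ lies in two
of the cones. A single pair is the main case. Let $x'$ be the variables which
belong to none of the cones, and put
$$Q=V_1\times\dots\times V_s\times\Spec\CC[x'].$$
The group $\bar G=G/\prod G_{C_a}$ acts on $Q$. By disjointness, the polynomials
$a_g$ and $B$ of all the pairs, and the $f_j$ with $j\notin\bigcup J_a$, are
invariant under every $G_{C_a}$. Thus they are functions on $Q$. On the open
subset of $Q$ where $x\in U(\Sigma)$, the equations
\begin{equation}\label{e:eqs}
c_g-a_g=0,\qquad f_j=0\quad\Bigl(j\notin\bigcup J_a\Bigr)
\end{equation}
cut out transversally a suborbifold $\hat X$ with $X=\hat X/\bar G$. This is
seen by eliminating the $c_g$.

To include the polynomial deformations, let $f_j(\lambda)$ be $f_j$ plus a
linear combination of all monomials of its degree, with indeterminate
coefficients. Define $a_g(\lambda)$ accordingly. Take one more parameter
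$\lambda_{l,B}$ for each class $\gamma_{l,B}$ of the chosen pairs. By
Proposition~\ref{p:formal}, every monomial which occurs has a $G$-homogeneous
extension to $\prod\mathfrak V_a\times\Spec\CC[x']$. We choose such extensions
and denote them by a tilde, extending $1$ by $1$. The $c_g$ are functions on
$\mathfrak V_a$ as they stand, since (\ref{e:glue}) fixes them. Our family is
given by the following equations, which have degree one in $\lambda$:
\begin{equation}\label{e:fam}
b_l=\sum_B\lambda_{l,B}\tilde B,\qquad c_g=\tilde a_g(\lambda),\qquad
\tilde f_j(\lambda)=0\quad\Bigl(j\notin\bigcup J_a\Bigr).
\end{equation}

\begin{pr}\label{p:fam}
The quotient of {\rm(\ref{e:fam})} by $\bar G$ is a formal deformation of $X$.
If all the chosen pairs are positive, it is the completion of a flat projective
family over a Zariski neighborhood of $0$ in $\Spec\CC[\lambda]$.
\end{pr}

\begin{proof}
At $\lambda=0$ the equations reduce to $b=0$ and (\ref{e:eqs}). They form a
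regular sequence along $\hat X$, so their zero scheme is flat over the
parameters along $\hat X$. Invariants of $\bar G$ are a direct summand, so the
quotient is flat as well. This proves the first claim.

In the positive case, let $\mathcal A$ be the quotient of
$\bigoplus_k\bigl(\tilde R_{1,k}\otimes\dots\otimes\tilde R_{s,k}\bigr)
[x',\lambda]$ by (\ref{e:fam}). Let $\mathcal R_k$ be the part of $\mathcal A_k$
of $G$-degree $kA$. The algebra $\mathcal R=\bigoplus\mathcal R_k$ is finitely
generated, being the ring of invariants of a diagonalizable group.

We claim that $\mathcal R_0$ is finite over $\CC[\lambda]$. The $G$-degrees of
$c_g$ and $b_l$ are degrees of monomials in $S$, so their $v$-weights are
nonnegative. By induction on the $w$-weight, each $\tilde R_{a,0}$ is finite
over the subring generated by $b$, $c$ and extensions of generators of
$\CC[C_a^\vee\cap M_{C_a}]$. The last generators and the variables $x'$ have
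positive $v$-weight. Hence the part of $\mathcal A_0$ of $v$-weight zero is
finite over the ring generated by $\lambda$ and those $c_g$, $b_l$ which have
$v$-weight zero. A polynomial of $v$-weight zero is constant, so (\ref{e:fam})
expresses these $c_g$, $b_l$ through $\lambda$. The claim follows, and
$\Proj\mathcal R$ is projective over $\Spec\CC[\lambda]$.

For large $k$, the space $R_{a,k}$ is the quotient of $H^0(\pp_{C_a},kA)[c]$ by
the equations of $V_a$. Therefore
$\mathcal R_k/(\lambda)=(S/(f_1,\dots,f_r))_{kA}$, and the fiber over $0$ is
$X$. The scheme $\Proj\mathcal R$ is the good quotient of the semistable locus
of $\Proj\mathcal A$, and the fiber of this locus over $0$ is $\hat X$. The
points where it is not flat over the parameters form a closed invariant subset
disjoint from $\hat X$. The image of this subset in $\Proj\mathcal R$ is closed
and misses $X$. By properness, it misses all fibers over a neighborhood of $0$.
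\end{proof}

The same argument applies without the equations $\tilde f_j(\lambda)=0$. So, for
one pair, $X$ deforms inside a deformation of the partial intersection $Z_J$.
For $J=\emptyset$ this is the toric variety, as in \cite{m1}. The next example
shows that other sets $J$ are needed.

\begin{ex}\label{e:conic}
Let $\pp$ be the blow-up of $\PP^5$, with coordinates $y_1,y_2,y_3,z_1,z_2,z_3$,
along the plane $y=0$. It has homogeneous coordinates
$s_1,s_2,s_3,x,z_1,z_2,z_3$ with $y=xs$. Let $H$ be the hyperplane class and
$E=\{x=0\}$. For $k=2$ or $3$, take $L_1=kH-2E$ and $L_2=(6-k)H$. Then
$f_1=s^Ta(y,z)s$, where $a$ is a symmetric matrix of forms of degree $k-2$.

The only pair having both an interior ray and a monomial $B$ consists of
$J=\{1\}$ and the cone with $x_C=\{s_1,s_2,s_3,x\}$. Here $B$ has degree $3-k$
in $z$, the set $\G$ consists of the quadratic monomials in $s$, and $V$ is a
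line bundle over the universal conic $s^Tcs=0$. The pair is positive even when
$B=1$, as the weights $w(s_i)=1$, $w(x)=0$ show.

In this case a deformation of $V$ with a parameter of weight $\beta$ can be
written down by hand, namely $y\times s+b\,cs=0$, $s^Tcs=0$, where $\times$ is
the cross product. Imposing (\ref{e:fam}), we get the family
$$y\times s+\lambda B\,a(y,z)s=0,\qquad s^Ta(y,z)s=0,\qquad f_2(y,z)=0$$
in $\PP^2\times\PP^5$. Locally one of these equations is redundant, so the
family is flat near $\lambda=0$, where its fiber is $X$. Its image in $\PP^5$
lies on the hypersurface
$$y^Ta\,y+\lambda^2B^2\det a=0.$$
For $k=2$ this is the family of rank 4 quadrics of Katz and Morrison, discussed
in \cite[Example~2.1]{m1}. For $k=3$ it is a family of determinantal cubics.

Suppose that the divisor $X\cap E$ deformed to first order. On the deformed
divisor we would have $y=\lambda y'$, with $y'$ constant along each conic, and
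$y'\times s+Bas=0$ for all $s$ on the conic. This equates a skew matrix with the
nonzero symmetric matrix $-Ba$, which is impossible. So the Kodaira-Spencer
class is not in $\emb$. On the other hand, $\pp$ is a smooth toric Fano variety,
and $H^1(\pp,\T_\pp)=0$ by Bott vanishing. Thus no deformation of $\pp$ induces
this deformation of $X$.
\end{ex}

\section{Kodaira-Spencer classes of the global deformations.}\label{s:m}

It remains to compare the family (\ref{e:fam}) with the generators of
Proposition~\ref{p:span}. When all the $\lambda_{l,B}$ vanish, it is the family
$f_j(\lambda)=0$ in $\pp$. For the other parameters we have the following.

\begin{pr}\label{p:ks}
Modulo $\emb$, the Kodaira-Spencer class of {\rm(\ref{e:fam})} in the direction
$\partial/\partial\lambda_{l,B}$ is $\gamma_{l,B}$ times a nonzero constant.
\end{pr}

\begin{proof}
Write $Q=V\times Q'$, where $V$ belongs to the pair $(J,C)$ which contains
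$e_l$. Then $B$ is a function on $Q'$. Everything below is $\bar G$-equivariant,
so it descends from $\hat X$ to $X$. Set $\lambda_{l,B}=\varepsilon$ with
$\varepsilon^2=0$, and set the other parameters to zero. Then
$b_l=\varepsilon B$, and $\hat X$ deforms inside the first-order deformation of
$Q$ with cocycle $\theta_\sigma-\theta_{\sigma'}$, where
$$\theta_\sigma=B\,\{\log\chi^{m_{\sigma,l}},\cdot\,\}.$$
On a uniformizing chart, $\chi^{m_{\sigma,l}}$ is a local equation $x_l$ of
$D_l$. So the fields $\theta_\sigma$ have the common principal part
$\tau=B\xi/x_l$ along $D_l$, where $\xi=\{x_l,\cdot\,\}$.

Each function $F$ in (\ref{e:eqs}) is the sum of a function $F^0$ on
$\Aff^\G\times Q'$ and a multiple of $x_l$, because nonconstant invariant
monomials in $x_C$ are divisible by $x_l$. Hence $\xi(F)=0$ on $D_l$. Thus $\xi$
is tangent to $\hat X$ along $D_l$, and $\tau$ restricts to a section of
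$\T_{\hat X}(D_l)|_{D_l}$. Let $\kappa\in H^1(\hat X,\T_{\hat X})$ be its image
under the connecting homomorphism. Up to sign, $\kappa$ and the Kodaira-Spencer
class have the same image in $H^1(\hat X,\T_Q|_{\hat X})$, namely the class of
$\theta_\sigma-\theta_{\sigma'}$. The map $\rho$ factors through this group,
since $\hat X$ is transversal to the divisors $D_i\subset Q$. By
Proposition~\ref{p:span}, it suffices to identify $\kappa$.

By (\ref{e:br}), $\iota_\xi\Omega_V=\pm\,\dd x_l\wedge\dd c$. Let $\dd F$ be the
wedge product of the differentials of all the functions (\ref{e:eqs}), so that
the volume form of $\hat X$ is defined by
$\dd F\wedge\Omega_{\hat X}=\Omega_V\wedge\Omega_{Q'}$. At the points of
$\hat X\cap D_l$ we have $\iota_\xi\dd F=0$, and therefore
$$\dd F\wedge\iota_\xi\Omega_{\hat X}=\pm\,\dd x_l\wedge\dd c\wedge\Omega_{Q'}.$$
At these points also $\dd x_l\wedge\dd F=\dd x_l\wedge\dd F^0$. It follows that
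$$\iota_\tau\Omega_{\hat X}=\pm\frac{\dd x_l}{x_l}\wedge
\Res\frac{B\,\dd c\wedge\Omega_{Q'}}{\prod F^0}.$$
The equations $c_g=a_g|_{D_l}$ eliminate the variables $c_g$ of all the factors.
In homogeneous coordinates, the last residue becomes
$$\Res\frac{B\bigwedge_{e_i\notin C}\dd x_i}{\prod_{j\in I}f_j|_{D_l}}.$$
The quotient of the torus of the outer variables by $G$ is the torus of
$\Theta$. So contraction with the generators of the action turns this form into
a nonzero constant multiple of $\omega_{l,B}$. Hence on $X$ the principal part
$\tau$ corresponds to a multiple of $\dd\log x_l\wedge\omega_{l,B}$, whose image
under the connecting homomorphism is $\gamma_{l,B}$ by definition.
\end{proof}

\begin{thm}\label{t:main}
Let $X$ be a connected nondegenerate Calabi-Yau complete intersection of nef
Cartier divisors in a projective simplicial toric variety, with $\dim X\ge3$ and
$H^1(X,\OO_X)=H^2(X,\OO_X)=0$. Then $H^1(X,\T_X)$ has a basis consisting of the
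Kodaira-Spencer classes of one-parameter deformations of three kinds:
\begin{enumerate}
\item[(a)] pencils of polynomial equations in $\pp$;
\item[(b)] the pencils {\rm(\ref{e:pencil})} on partial intersections $Z_J$;
\item[(c)] the families {\rm(\ref{e:fam})} for one essential pair and one
parameter $\lambda_{l,B}$.
\end{enumerate}
Each of them extends to a flat projective family over $\Aff^1$, except possibly
those of kind {\rm(c)} for an exceptional pair, which are constructed only over
$\CC[[\lambda]]$.

There are no exceptional pairs, and so the whole basis is realized over
$\Aff^1$, in each of the following cases:
\begin{enumerate}
\item[(i)] $X$ is a hypersurface;
\item[(ii)] all the $D_i$ are nef, for instance $\pp$ is a product of projective
spaces;
\item[(iii)] no component of any $X\cap D_i$ maps onto a normal projective
variety of dimension $\dim X-2$ with trivial canonical sheaf {\rm(}for a
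threefold, onto an elliptic curve{\rm)}.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{p:span}, the classes of kinds (a) and (b) span $\emb$. By
the same proposition and Proposition~\ref{p:ks}, those of kind (c) span the
quotient by $\emb$. Kinds (a) and (b), and kind (c) for a positive pair by
Proposition~\ref{p:fam}, are flat projective families over a Zariski
neighborhood of $0\in\Aff^1$. The closure of such a family in the product of a
projective space with $\Aff^1$ is flat over $\Aff^1$. The last statement follows
from Remark~\ref{r:ess} and Lemma~\ref{l:exc}.
\end{proof}

Case (i) recovers the theorem of \cite{m1} for projective $\pp$. Using several
pairs at once, we obtain complete families.

\begin{thm}\label{t:sim}
Let $X$ be as in Theorem~\ref{t:main}. Suppose that its essential pairs are
positive and disjoint, and that every section of $\OO_X(L_j)$ is the restriction
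of a polynomial. The last condition holds if all the $L_j$ are big. Then
{\rm(\ref{e:fam})} is a flat projective family over a Zariski open subset of an
affine space, and its Kodaira-Spencer map at $X$ is onto $H^1(X,\T_X)$. If $X$
is smooth, the component of the moduli space of polarized manifolds which
contains $(X,A)$ is unirational.
\end{thm}

\begin{proof}
If all the $L_j$ are big, then $J=\emptyset$ in Definition~\ref{d:classes}(i),
so the sections $\zeta$ are polynomials, and the proof of
Proposition~\ref{p:span} shows that polynomials span $H^0(X,\OO(L_j))$. Apply
Proposition~\ref{p:fam} to the set of all essential pairs. The polynomial
parameters give $\emb$, and the parameters $\lambda_{l,B}$ give the quotient by
$\emb$, by Propositions~\ref{p:span} and~\ref{p:ks}. For smooth $X$, a family
with surjective Kodaira-Spencer map contains all small deformations \cite{ks}.
Its base therefore dominates the moduli component.
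\end{proof}

Two questions remain open. We do not know whether the classes $\gamma_{l,1}$ of
an exceptional pair can always be realized over a rational curve, or whether the
moduli space is unirational when the essential pairs overlap or non-polynomial
sections $\zeta$ are present.

\end{document}
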